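# A short proof of the hidden kernel trichotomy for two-element algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moore and Walenczyk classified the classical and quantum complexity of finding a hidden congruence of a power of a two-element algebra. We give a short, self-contained proof of their theorem, including its quantitative forms. The proof uses no Post's lattice, Jónsson terms, congruence distributivity or Maltsev chains. The algebra reduces to substituting constants, and the quantum lower bounds reduce to parity.

## 1. The theorem

Let $\mathbb B$ be an algebra on $\{0,1\}$, that is, any family of Boolean operations. The power $\mathbb B^n$ is the set $V=\{0,1\}^n$ with these operations acting coordinatewise. An operation $f$ *preserves* a relation $\sim$ on $V$ if $x_1\sim y_1,\dots,x_k\sim y_k$ imply $f(x_1,\dots,x_k)\sim f(y_1,\dots,y_k)$. A *congruence* is an equivalence relation preserved by all operations of $\mathbb B$.

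We write $+$ for addition mod 2, $e_i$ for the unit vectors, and $|x|$ for Hamming weight. Throughout, $n\ge2$.

**The hidden kernel problem** $\mathrm{HKP}(\mathbb B^n)$. We are given an oracle $\varphi:V\to\{0,1\}^n$ whose *kernel*
$$x\sim y\iff\varphi(x)=\varphi(y)$$
is a congruence. We must output a description that determines $\sim$ without further use of the oracle.

A quantum query is the map $|x,z\rangle\mapsto|x,z+\varphi(x)\rangle$. Our lower bounds count worst-case queries. They hold for any output format and any algorithm that succeeds with probability greater than $1/2$ on every instance.

Equivalently, $\varphi$ is a homomorphism onto some algebra. As in Simon's problem and in the lower-bound proofs of [MW], its values are only labels, and the operations on them are not disclosed. This convention is necessary: a homomorphism from $\mathbb Z_2^n$ to a known group is determined by $n$ classical queries.

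Call a Boolean function *definable* if it is a composition of operations of $\mathbb B$, variables, and the constants $0,1$. (The usual name is *polynomial operation*.) A *conjunction* is a constant or an AND of variables, and a *disjunction* is a constant or an OR of variables. A function is *unary* if it depends on at most one variable, and *affine* if it is a sum of variables and a constant.

**Theorem.** *Every algebra $\mathbb B$ on $\{0,1\}$ falls under exactly one of the following cases.*

- **(L)** *Both $\wedge$ and $\vee$ are definable.*
- **(A)** *All operations are affine, and $+$ is definable.*
- **(D)** *The operations are all conjunctions, or all disjunctions, or all unary.*

*The complexity of $\mathrm{HKP}(\mathbb B^n)$ is as follows.*

1. *In case (L), it is solved deterministically with $n+1$ queries and $n$ comparisons of labels.*
2. *In cases (L) and (A), for every $\tau>1$, it is solved with probability at least $1-1/\tau$ by $n+\lceil\log_2\tau\rceil$ runs of Simon's circuit followed by Gaussian elimination.*
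3. *In case (A), every randomized classical algorithm needs at least $2^{n/2}$ queries.*
4. *In case (D), every quantum or classical algorithm needs at least $\frac12\binom n{\lfloor n/2\rfloor}$ queries for conjunctions or disjunctions, and at least $2^{n-2}$ queries for unary operations.*

## 2. Previous work and what is new

The classification is due to Moore and Walenczyk [MW, Theorem 6.1], and theirs is the only earlier proof I know. They state it using *term operations*, which are compositions formed without additional constants. Their three assertions follow directly from the theorem above.

- *If $x\vee(y\wedge z)$, $x\wedge(y\vee z)$ or $\mathrm{maj}(x,y,z)$ is a term operation, then classical and quantum polynomial-time algorithms exist.* Each of these three functions yields both $\wedge$ and $\vee$ on fixing a suitable variable. So we are in case (L).
- *If $x+y+z$ is a term operation and all operations are affine, then a quantum polynomial-time algorithm exists, but no classical one.* Setting $z=0$ shows that we are in case (A).
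- *If all operations lie in the clone generated by $\{\wedge,0,1\}$, or by $\{\vee,0,1\}$, or by $\{\neg,0\}$, then neither kind of algorithm exists.* This is case (D).

Items 1–4 also give their quantitative results (Theorem 4.1, Corollary 4.2, and Theorems 5.1 and 5.2). In particular, $\binom n{\lfloor n/2\rfloor}=\Theta(2^n/\sqrt n)$, so item 4 sharpens their stated bound of $\Omega((1+\varepsilon)^n)$ queries for $0<\varepsilon<1$.

The contribution here is the simpler proof.

| Task | In [MW] | Here |
|---|---|---|
| The cases are exhaustive | Post's classification of all Boolean clones | Substitution of constants |
| Congruences in case (L) | Jónsson terms, Jónsson's theorem, and distributivity of the congruence lattice | One meet and one join |
| Simon's circuit | Density matrices, character sums, and a count of maximal subgroups | One expectation and a union bound |
| Hardness in case (D) | Maltsev chains and lower bounds on generating sets | Two explicit families of oracles, and parity |

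The last change also proves more. The argument in [MW] bounds the length of the answer, and hence the running time, but does not spell out the passage to a bound on quantum queries. Step 5 below bounds queries directly.

The individual tools are standard, and we prove everything we use:

- The classification of two-element algebras with constants is classical [P; HM, Chapter 4]. The last case of Step 1 uses the textbook substitutions behind Post's completeness criterion.
- The $(n+1)$-query algorithm, the reduction to Simon's problem, and the use of the middle layer of the cube come from [MW].
- Steps 3 and 4 are Simon's algorithm and lower bound [S]; see also [W]. Treating Fourier sampling as a measurement of translation operators goes back to Kitaev [K]; see also [HEC].
- Collapsing an ideal to a point is Rees's construction [R]. The parity argument is due to Beals et al. [B] and Farhi et al. [F].

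## 3. Proof

Constants preserve every equivalence relation, and preservation passes to compositions. Hence every definable function preserves every congruence. In particular, if $\circ$ is a definable binary operation and $\sim$ is a congruence, then
$$x\sim y\ \Longrightarrow\ x\circ c\sim y\circ c\qquad\text{for every }c\in V.\tag{$*$}$$

For the same reason, an equivalence relation preserved by $+$ is preserved by all affine functions. One preserved by $\wedge$ is preserved by all conjunctions, and one preserved by $\neg$ is preserved by all unary functions.

### Step 1. The three cases

The conjunctions, the disjunctions, the unary functions and the affine functions are four classes closed under composition, each containing the variables and constants. None contains both $\wedge$ and $\vee$, and only the last contains $+$. So the cases are mutually exclusive.

Now suppose that (D) fails. There are three possibilities.

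*All operations are affine.* One of them is not unary. Fixing all but two of the variables on which it depends gives $x\circ y=x+y+c$. Then $(x\circ y)\circ0=x+y$, so (A) holds.

*All operations are monotone.* One of them is not a disjunction, so it has a minimal true point $a$ with at least two 1s. Leave two of these coordinates free and fix all others as in $a$. By minimality the result is $x\wedge y$. Dually, an operation that is not a conjunction gives $x\vee y$. So (L) holds.

*Some operation is not monotone, and some operation is not affine.* The former decreases, at some input, when a single bit increases. Fixing the other bits gives $\neg$.

Write the latter as a sum of distinct square-free monomials over $\mathbb F_2$. Among its monomials of degree at least 2, choose one of least degree, and set the variables outside it to 0. Every other surviving monomial has degree at most 1. Setting all but two of the remaining variables to 1 therefore gives
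$$xy+ax+by+c=(x+b)(y+a)+(ab+c).$$
Negating inputs and output as needed gives $\wedge$, and De Morgan's law gives $\vee$. So (L) holds.

### Step 2. Congruences in cases (L) and (A), and item 1

We claim that in these cases each congruence has the form
$$x\sim y\iff x+y\in H\tag{$**$}$$
for a subspace $H$ of $V=\mathbb F_2^n$.

In case (A), let $H=\{h:h\sim0\}$. It is a subspace because $+$ preserves $\sim$. Adding $y$ to both sides, as $(*)$ allows, shows that $x\sim y$ if and only if $x+y\sim0$.

In case (L), let $I=\{i:e_i\sim0\}$, and apply $(*)$ twice.

- If $x\sim y$ and $x_i\ne y_i$, then meeting both sides with $e_i$ gives $e_i\sim0$. So $i\in I$.
- If $i\in I$, then joining both sides of $e_i\sim0$ with any $x$ gives $x\vee e_i\sim x$. So changing bit $i$ never changes the class.

Thus $x\sim y$ exactly when $x$ and $y$ agree outside $I$. This is $(**)$ with $H=\operatorname{span}\{e_i:i\in I\}$. We find $I$ by comparing $\varphi(0)$ with $\varphi(e_1),\dots,\varphi(e_n)$, which proves item 1.

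### Step 3. The quantum algorithm (item 2)

By $(**)$ it suffices to find $H$. Let $W$ be the Hadamard transform on $n$ qubits. Simon's circuit uses $W$ and one query to prepare
$$|\psi\rangle=2^{-n/2}\sum_x|x,\varphi(x)\rangle .$$
It then applies $W$ to the first register and measures that register, obtaining $y\in V$.

Fix $h\in V$. Conjugation by $W$ turns the operator $|y\rangle\mapsto(-1)^{h\cdot y}|y\rangle$ into the translation $T_h:|x\rangle\mapsto|x+h\rangle$, as one checks on a single qubit. Hence
$$\mathbb E\,(-1)^{h\cdot y}=\langle\psi|T_h\otimes\mathrm{Id}|\psi\rangle=\Pr_{x\in V}[\varphi(x+h)=\varphi(x)]=\begin{cases}1&h\in H,\\0&h\notin H.\end{cases}$$
So $h\cdot y=0$ holds with probability 1 if $h\in H$, and with probability $1/2$ otherwise.

Take $t=n+\lceil\log_2\tau\rceil$ independent samples $y_1,\dots,y_t$, and compute a basis of the solution space of $h\cdot y_1=\dots=h\cdot y_t=0$. This space contains $H$, and it contains each $h\notin H$ with probability $2^{-t}$. It therefore equals $H$ except with probability at most $2^{n-t}\le1/\tau$.

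### Step 4. The classical lower bound (item 3)

For each $h\ne0$, the partition of $V$ into pairs $\{x,x+h\}$ is preserved by $+$, so it is a congruence. Choose $h\neq0$ uniformly, and give the pairs uniformly random distinct labels.

Consider an algorithm making at most $q$ queries, which we may assume distinct. We can generate the labels as it runs: choose a uniformly random ordering $\ell_1,\ell_2,\dots$ of all labels, independently of $h$, and give $\ell_j$ to the $j$-th distinct pair that it touches.

Fix this ordering and the algorithm's coins. Consider the run in which the answers are $\ell_1,\ell_2,\dots$ in order. Its queries $x_1,x_2,\dots$ and its output do not depend on $h$. It is the actual run unless $h=x_i+x_j$ for some $i<j$, and its output is correct for at most one $h$. So the success probability is at most
$$\frac{\binom q2+1}{2^n-1}.$$
If this exceeds $1/2$, then $q(q-1)+2\ge2^n\ge4$. Hence $q\ge2$ and $q^2\ge2^n$.

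### Step 5. The quantum lower bounds (item 4)

Quantum algorithms simulate classical ones with the same number of queries, so we consider only the former.

**Lemma.** *Let $M\ge1$, and let $\varphi_s$, for $s\in\{0,1\}^M$, be oracles with pairwise distinct kernels. Suppose that for each fixed $x$, the value $\varphi_s(x)$ depends on at most one bit of $s$. Then finding the kernel takes at least $M/2$ quantum queries.*

*Proof.* Each entry of the query matrix depends on at most one bit of $s$, so it is a polynomial in $s$ of degree at most 1. After $q$ queries, amplitudes have degree at most $q$ and probabilities have degree at most $2q$.

Let $p(s)$ be the probability that, on oracle $\varphi_s$, the output describes the kernel of some $\varphi_r$ with $|r|$ even. Correctness gives $p(s)>1/2$ for even $|s|$ and $p(s)<1/2$ for odd $|s|$. Thus
$$\sum_s(-1)^{|s|}p(s)>0 .$$
A monomial that omits a variable contributes zero to this sum. So $p$ has a monomial containing all $M$ variables, and $2q\ge M$. ∎

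It remains to exhibit the oracles.

*Conjunctions.* Let $k=\lfloor n/2\rfloor\ge1$, and take one bit $s_a$ for each $a\in V$ of weight $k$. Put
$$D_s=\{x:|x|<k\}\cup\{a:|a|=k,\ s_a=1\},\qquad \varphi_s(x)=\begin{cases}0&x\in D_s,\\x&x\notin D_s.\end{cases}$$
Since $0\in D_s$, the kernel has $D_s$ as one class, and all other classes are singletons. The set $D_s$ is closed downwards, so $x,y\in D_s$ implies $x\wedge c,\ y\wedge c\in D_s$ for every $c$. Changing one argument at a time shows that $\wedge$ preserves the kernel, which is therefore a congruence.

The kernel determines $s$, since $s_a=1$ exactly when $a\sim0$. The value $\varphi_s(x)$ depends only on $s_x$ if $|x|=k$, and on no bit otherwise. So the lemma applies with $M=\binom nk$.

*Disjunctions.* Exchange the roles of 0 and 1 in $V$.

*Unary operations.* Take one bit of $s$ for each of the $2^{n-1}$ pairs $\{x,\neg x\}$. If the bit is 0, let $\varphi_s$ fix both members of the pair. If it is 1, let $\varphi_s$ send both to the member whose first coordinate is 0.

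Negation maps kernel classes to kernel classes, so the kernel is a congruence. It determines $s$, and $\varphi_s(x)$ depends only on the bit of the pair containing $x$. So the lemma applies with $M=2^{n-1}$.

This completes the proof of the theorem. ∎

## 4. Sharpness

Since $2^n$ queries always suffice, item 4 is tight up to a constant factor for unary operations, and up to a factor $O(\sqrt n)$ otherwise.

Item 3 is tight up to a constant factor, even for deterministic algorithms, by a known method [CQ, N]. Query all $u$ supported on the first $\lfloor n/2\rfloor$ coordinates and all $w$ supported on the others. Then $H=\{u+w:\varphi(u)=\varphi(w)\}$. In particular, the deterministic bound $\Omega(2^n)$ asserted in [MW, Lemma 5.6] should read $\Omega(2^{n/2})$. The theorems of [MW] claim only the latter bound and are unaffected.
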